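\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opr}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{clm}{Claim}

\newcommand{\RR}{\mathbb{R}}

\title{Folding tree method designs into uniaxial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the crease patterns produced by Lang's tree method for origami design always be folded without the paper passing through itself? The method determines where each point of the paper has to go, and it has long been conjectured that the resulting layers can always be stacked without crossings. Earlier work gave a stacking algorithm without a proof of correctness, and a proof for patterns coming from disc packings.

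We prove that every design made of convex active polygons filled with universal molecules folds flat into a uniaxial base, with no self-intersection and no additional creases. The tree, the number of polygons and the number of flaps in the middle of the paper are arbitrary, and inactive sides on the boundary of the paper are allowed.

We also show that (1) the flaps of the base form the prescribed tree if all rivers of the design are connected, and otherwise a tree with the same leaves in which some internal edges occur several times, (2) the flaps can be made to point away from any chosen node of this tree, and (3) the same holds for molecules of any other kind, as long as their projections to the tree have connected fibres.
\end{abstract}

\section{Introduction}

A folder who wants to make a beetle from a square of paper usually starts with a \emph{base}, a flat shape which has one flap for each leg, antenna and segment of the body. For a long time such bases were taken from a small traditional stock or found by experiment. In the 1990s Lang~\cite{Lang96} turned their construction into an algorithm, the \emph{tree method}, and implemented it in the program TreeMaker. See~\cite{LangODS} for its history and for related methods of Meguro, Maekawa and Kawahata.

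The input is a stick figure, that is, a tree $T$ with edge lengths. First the leaves of $T$ are placed on the paper so that any two are at least as far apart as they are in the tree. The segments for which equality holds are called \emph{active}, and they divide the paper into polygons. Then each polygon is filled with a crease pattern called the \emph{universal molecule}. The intended result is a \emph{uniaxial base}, in which all active segments lie on one line and every edge of $T$ has become a flap.

These two steps provide a map from the paper to the base which preserves the lengths of curves. Such a map need not describe anything that can be folded, since the layers must also be stacked so that the paper does not cross itself. For general crease patterns it is NP-hard to decide whether this can be done~\cite{BH96}. Experience suggests that for the tree method it can always be done, but this has remained a conjecture; see the accounts of Demaine and O'Rourke in~\cite[Sec.~3.2]{DO05} and~\cite[Ch.~16]{DO07}. The difficulty is caused by leaves in the interior of the paper. The molecules around such a leaf form a closed ring, so they cannot just be placed next to each other one at a time.

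In this paper we work with the usual model of flat origami, in which the paper has no thickness and layers may touch but not cross.

\subsection*{Previous and new results on the tree method}

Bowers and Streinu gave a rigorous treatment of the universal molecule of a single convex polygon~\cite{BS15}, and extended the construction to non-convex polygons~\cite{BS16}. For a complete design, Lang and Demaine~\cite{LD09} proposed an algorithm for stacking the faces. They choose a root of the tree, let all flaps point away from it, order the faces along the corridors of the crease pattern, and splice the orders of different molecules at their points closest to the root. A proof of correctness was deferred and, as far as we know, has not appeared. A proof is available for the crease patterns which Bern, Demaine, Eppstein and Hayes~\cite{BDEH02} obtain from disc packings, see Bern and Hayes~\cite{BH11}. These patterns correspond to the case where $T$ is a star and the polygons have three or four corners. That proof cuts the paper into a tree of molecules, folds it, and closes the cuts in a nested fashion.

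Our main result, Theorem~\ref{thm:main}, states that every design folds flat without self-intersection, whatever the tree. We take the rooted position and the places at which molecules are spliced from~\cite{LD09}, and the plan of cutting and regluing from~\cite{BDEH02,BH11}. Folding corridors like accordions goes back at least to~\cite{DDL98}.

There are two new ingredients. The first is Theorem~\ref{thm:accordion}, a criterion for flat foldability which only refers to the level curves of one coordinate of the folded paper. It removes the need to analyse the creases inside a molecule. The second is to root not $T$, but a tree $R$ read off from the crease pattern. We show that for every root of $R$ the paper can be cut so that the criterion applies (Lemma~\ref{lem:cut}). Both steps work for a class of molecules much larger than the universal ones, see Theorem~\ref{thm:assembly}.

Two points about the scope should be made clear. First, the universal molecule requires that the boundary of a polygon runs once around its subtree~\cite{BS15}. We include this requirement, which is automatic for triangles, in the definition of a design. Second, the part of the paper belonging to an internal edge of $T$, its \emph{river}, may be disconnected. If this does not happen, then $R=T$. If it does, then $R$ may contain several copies of the edge, and we fold these as separate flaps. We do not claim that they can always be brought together.

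Sections~\ref{sec:notation} and~\ref{sec:model} contain the notation and the folding model. In Section~\ref{sec:designs} we describe the tree method and state the main theorem, and the remaining three sections contain its proof.

\section{Notation}
\label{sec:notation}

A \emph{metric tree} is a finite tree $T$ with positive edge lengths, viewed as a metric space with distance $d_T$. Its vertices are called \emph{nodes}, and $[u,v]$ denotes the path from $u$ to $v$. Distinct leaves $v_1,\dots,v_m$ are in \emph{planar order} if the closed walk $[v_1,v_2],[v_2,v_3],\dots,[v_m,v_1]$ traverses each edge of the subtree spanned by them exactly twice.

A \emph{disc} is a space which is glued from finitely many Euclidean triangles and is homeomorphic to a closed disc. It does not have to be a subset of the plane. Two disjoint pairs of elements of a list \emph{interleave} if their elements alternate in the list. This notion does not change if the list is reversed or shifted cyclically.

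The \emph{fibres} of a map are the preimages of points. We will use the following standard fact.

\begin{lem}\label{lem:monotone}
Let $f\colon X\to Y$ be a continuous surjection between compact metric spaces whose fibres are connected. Then the preimage of every connected set is connected.
\end{lem}
\begin{proof}
Split $f^{-1}(C)$ into two disjoint relatively closed sets. Each is a union of fibres and $f$ is a closed map, so their images split $C$ into two disjoint relatively closed sets. If $C$ is connected, one of them is empty.
\end{proof}

\section{Folding model}
\label{sec:model}

A \emph{fold map} of a disc $P$ is a continuous map $F=(x,y)\colon P\to\RR^2$ which is an isometry on each triangle of some triangulation of $P$. Consider the arrangement of the lines spanned by the images of the edges of this triangulation. We call its open faces \emph{cells} and its open edges \emph{walls}.

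The preimage of a cell is a disjoint union of isometric copies of the cell, the \emph{sheets} over it. Likewise, the preimage of a wall $w$ is a disjoint union of segments. Each of these segments either lies in $\partial P$ and borders one sheet, or it borders two sheets. In the second case the two sheets are \emph{joined at $w$}. They lie over the same cell if the paper is folded along the segment, and over the two different cells next to $w$ otherwise.

\begin{dfn}\label{def:flat}
A \emph{layer order} for $F$ consists of a linear order, from bottom to top, of the sheets over each cell. For a wall $w$ between cells $C$ and $C'$, the \emph{list at $w$} consists of the sheets over $C$ from bottom to top, followed by the sheets over $C'$ from top to bottom. The layer order is \emph{non-crossing} if for every wall $w$, no two pairs joined at $w$ interleave in this list. A \emph{flat folding} is a fold map together with a non-crossing layer order.
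\end{dfn}

This is a compact form of the usual conditions of Justin~\cite{Justin}, see also~\cite[Ch.~11]{DO07}. Two layers which pass over a wall keep their order, no layer passes through a crease, and two creases on the same side of a wall are either nested or disjoint. The first of these conditions also shows that refining the triangulation does not change the set of flat foldings.

\begin{dfn}\label{def:base}
Let $R$ be a metric tree. A flat folding $F=(x,y)$ of $P$ with $y\geq 0$ is a \emph{uniaxial base with shadow tree $R$} if there is a continuous surjection $\rho\colon P\to R$ such that every fibre of $\rho$ contains a point with $y=0$, and $x=\varphi\circ\rho$ for a function $\varphi\colon R\to\RR$ which is an isometry on each edge. The line $y=0$ is the \emph{axis}, and the preimages of the edges of $R$ are the \emph{flaps}.
\end{dfn}

\section{Crease patterns of the tree method}
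\label{sec:designs}

We first recall how the method fills a single polygon.

\begin{dfn}
Let $S$ be a metric tree whose leaves $v_1,\dots,v_m$, $m\geq3$, are in planar order. A convex polygon $M$ with corners $p_1,\dots,p_m$, where straight angles are allowed, is a \emph{Lang polygon} for $S$ if $|p_i-p_j|\geq d_S(v_i,v_j)$ for all $i$ and $j$, with equality for consecutive corners. A diagonal is \emph{tight} if equality holds for its ends.
\end{dfn}

The \emph{universal molecule} of a Lang polygon is a map $(\pi,h)\colon M\to S\times[0,\infty)$. On the side $p_ip_{i+1}$ we let $h=0$, and we let $\pi$ be the isometry onto $[v_i,v_{i+1}]$. The map is extended to the interior by repeating the following two steps.

\begin{description}
\item[Split.] If there is a tight diagonal, divide the polygon along it. Continue with each of the two parts, using the subtree spanned by its corners.
\item[Inset.] Otherwise move all sides inwards at unit speed. At the same time shorten the tree at the leaf $v_i$ at speed $\cot(\theta_i/2)$, where $\theta_i$ is the angle at $p_i$. At each of its ends, a side then loses the same length as its path in the tree. The points of a side move perpendicularly to it and keep their value of $\pi$, while $h$ grows at unit speed. Stop as soon as a diagonal becomes tight or a leaf reaches a node of degree at least three. Merge consecutive corners which have met, and continue if at least three corners are left.
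\end{description}

The following statement is due to Lang~\cite{Lang96} and to Bowers and Streinu~\cite{BS15}. We include a proof for completeness.

\begin{pro}\label{pro:sweep}
The process terminates. Each polygon occurring in it is either a Lang polygon for its current tree, or a point or segment which $\pi$ maps isometrically onto its tree. The map $(\pi,h)$ is continuous, and $M$ can be triangulated so that each triangle is mapped isometrically into $e\times[0,\infty)$ for some edge $e$ of $S$.
\end{pro}
\begin{proof}
A tight diagonal does not run along the boundary, because no leaf is an interior point of a path. So a split gives two Lang polygons with fewer corners.

An inset stops since some angle is not straight, and until then all sides have positive length. When it stops, the inequalities still hold, and the boundary traverses each edge of the shortened tree $S'$ twice. Assume that at least two corners are left and that one of them is not mapped to a leaf of $S'$. The walk does not turn back there, so the inequality for the two neighbouring corners forces a straight angle. This is impossible, because the corner stems from a corner with a non-straight angle and the sides keep their directions. Hence the corners correspond to the leaves of $S'$.

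If there are at least three corners, no angle is zero. Indeed, a zero angle at the leaf $u$ would put its neighbours $v,v'$ at distance $|d_{S'}(u,v)-d_{S'}(u,v')|<d_{S'}(v,v')$. So we have a Lang polygon again, which has fewer corners or a tight diagonal. This proves the first two assertions.

Finally, the trapezoid or triangle swept out by a side is mapped isometrically into the product of its path with $[0,\infty)$, and these maps agree where their domains meet. Dividing along the fibres over the nodes and triangulating gives the last assertion.
\end{proof}

The traces of the corners and the final segments are called \emph{ridge} creases, the diagonals used in splits are \emph{gusset} creases, and the fibres of $\pi$ over the nodes consist of \emph{hinge} creases. We can now describe the complete output of the method.

\begin{dfn}\label{def:design}
Let $T$ be a metric tree. For each leaf $v$ let $p_v$ be a point in the plane, such that $|p_u-p_v|\geq d_T(u,v)$ for all leaves $u,v$. The segment $p_up_v$ is \emph{active} if equality holds and \emph{slack} otherwise. A \emph{design} for $T$ is a simple polygon $P$ together with a side-to-side tiling by convex polygons whose corners are the points $p_v$. The corners of each tile $M$ must be in planar order, and $M$ is filled in one of two ways.
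\begin{enumerate}[label=(\alph*)]
\item All sides of $M$ are active. Then $M$ is a Lang polygon for the subtree spanned by its corners, and $(\pi,h)$ is its universal molecule.
\item One side of $M$ is slack and lies in $\partial P$, and the others are active. Then $M$ carries the universal molecule $(\pi^*,h)$ for some other tree $S^*$ for which it is a Lang polygon, and $\pi=g\circ\pi^*$. Here $g\colon S^*\to T$ is a continuous map which sends the path of each active side $p_up_v$ isometrically onto $[u,v]$, end to end.
\end{enumerate}
\end{dfn}

The maps of the tiles agree on common sides, so they define a map $(\pi,h)\colon P\to T\times[0,\infty)$. The \emph{crease pattern} of the design consists of the sides of the tiles, the creases of their molecules, and the fibres of $\pi$ over the nodes of $T$. The \emph{river} of an edge of $T$ is the preimage of its interior under $\pi$.

Case (b) accounts for inactive sides of the convex hull of the points $p_v$, and it allows any choice of $S^*$ and $g$. If the active segments form a connected graph on all the points $p_v$, then no tile has two slack sides in $\partial P$, as such a tile would separate this graph. When the sheet is larger than the convex hull, the surplus is folded away first~\cite{DDM00}.

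\begin{exa}\label{exa:bird}
Let $T$ be a star with four edges of length $1/2$ and one of length $(\sqrt2-1)/2$. Placing the leaves at the corners and the centre of the unit square gives a design with four triangles, shown on the left of Figure~\ref{fig:examples}. This is the crease pattern of the traditional bird base. The fibres over the interior of the short edge are closed curves which pass through all four tiles.
\end{exa}

\begin{exa}\label{exa:split}
Let $T$ have two internal nodes joined by an edge $e$. Attach leaves $a_1,a_2$ to one of them and leaves $b_1,b_2$ to the other. Give the edges at $b_1$ and $b_2$ length $\sqrt2/2$, and the other three edges length $(2-\sqrt2)/4$. The centre of Figure~\ref{fig:examples} shows a design for $T$ in which the river of $e$ is disconnected.
\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\draw[thick,fill=gray!10] (0,0) rectangle (4,4);
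\foreach \a in {0,90,180,270}{
\begin{scope}[rotate around={\a:(2,2)}]
\draw[thick] (0,0)--(2,2);
\draw (0,0)--(2,0.828)--(4,0) (2,0.828)--(2,2);
\draw[dashed] (2,0)--(2,0.828) (1.414,1.414)--(2,0.828)--(2.586,1.414);
\end{scope}}
\draw[red,very thick] (2,2)--(4,4);
\node[below left] at (0,0) {$r$};
\end{scope}
\begin{scope}[xshift=6cm]
\fill[gray!10] (0,0) rectangle (4,4);
\foreach \a in {0,180}{
\begin{scope}[rotate around={\a:(2,2)}]
\fill[gray!45] (2.828,0)--(2.828,1.172)--(4,1.172)--(4,0.586)--(3.414,0.586)--(3.414,0)--cycle;
\draw (0,0)--(2.828,1.172)--(4,4) (2.828,1.172)--(4,0);
\draw[dashed] (2.828,0)--(2.828,1.172)--(4,1.172) (2.828,1.172)--(2,2) (3.414,0)--(3.414,0.586)--(4,0.586);
\end{scope}}
\draw[thick] (0,0) rectangle (4,4) (0,0)--(4,4);
\node[below] at (0,0) {$b_1$};
\node[above] at (4,4) {$b_2$};
\node[below] at (4,0) {$a_1$};
\node[above] at (0,4) {$a_2$};
\end{scope}
\begin{scope}[xshift=12cm,yshift=1.2cm]
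\draw[dotted] (-0.5,0)--(3.7,0);
\draw[thick] (0,0)--(0.4,2)--(0.8,0)--(1.2,2)--(1.6,0)--(2,2)--(2.4,0)--(2.8,2)--(3.2,0);
\draw[red,very thick] (0,0) to[out=-50,in=-130] (3.2,0);
\end{scope}
\end{tikzpicture}
\caption{Left and centre: the designs of Examples~\ref{exa:bird} and~\ref{exa:split}. Sides are thick, ridges thin and hinges dashed, and the river of $e$ is shaded. Right: a cross-section of the middle flap of the bird base, with the layers pulled apart. The red side is cut open and later closed around the other layers.}
\label{fig:examples}
\end{figure}

The rest of the paper is devoted to the proof of the following result.

\begin{thm}\label{thm:main}
The crease pattern of every design folds flat, without self-intersection, into a uniaxial base.

More precisely, let $P$ be a design for $T$. There are a metric tree $R$ and continuous surjections $\rho\colon P\to R$ and $q\colon R\to T$ with $\pi=q\circ\rho$ such that the following hold.
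\begin{enumerate}
\item For every node $r$ of $R$, the map $F_r(p)=\bigl(d_R(r,\rho(p)),\,h(p)\bigr)$ is an isometry on each face of the crease pattern and has a non-crossing layer order. It is a uniaxial base with shadow tree $R$.
\item The map $q$ sends edges isometrically onto edges. It is a bijection between the leaves of the two trees, and also between the edges ending in leaves.
\item If all rivers of the design are connected, then $q$ is an isometry, so that $R=T$.
\end{enumerate}
\end{thm}

In Example~\ref{exa:bird} we have $R=T$. In Example~\ref{exa:split} the tree $R$ has two copies of $e$, one leading to $a_1$ and one to $a_2$.

\section{Universal molecules have connected fibres}
\label{sec:fibres}

Only a few properties of the universal molecule matter for the layer order. We collect them in a definition.

\begin{dfn}\label{def:molecule}
A \emph{molecule over $T$} is a disc $M$ with a continuous map $(\pi,h)\colon M\to T\times[0,\infty)$ such that
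\begin{enumerate}[label=(M\arabic*)]
\item each triangle of some triangulation of $M$ is mapped isometrically into $e\times[0,\infty)$ for an edge $e$ of $T$,
\item $\partial M$ is divided into \emph{sides}, on each of which $h=0$ and $\pi$ is an isometry onto a path between two leaves of $T$, and
\item every non-empty fibre of $\pi$ is connected and meets $\partial M$.
\end{enumerate}
An \emph{assembly over $T$} is a disc which is obtained from finitely many molecules over $T$ by gluing some of their sides in pairs, so that glued points have the same value of $\pi$.
\end{dfn}

We show in this section that a design is an assembly, once its slack has been removed.

\begin{lem}\label{lem:universal}
The universal molecule of a Lang polygon for $S$ is a molecule over $S$.
\end{lem}
\begin{proof}
By Proposition~\ref{pro:sweep} and since $\pi(\partial M)=S$, we only have to show that the fibres are connected. We prove this for all polygons occurring in the process, by induction on the number of remaining steps. For a point or segment the fibres are points.

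Suppose that $M$ is split along $p_ip_j$. An edge outside $[v_i,v_j]$ is traversed an even number of times by each of the two boundary walks between $v_i$ and $v_j$, and twice in total. So it belongs to only one of the two subtrees, and these intersect exactly in $[v_i,v_j]$. If a fibre meets both parts of $M$, its two connected pieces therefore share a point of the diagonal.

Now suppose that an inset turns $M$ into $M'$ and its tree into $S'$. Outside $M'$, the fibre over a point $s$ consists of the traces of those points of the sides which are mapped to $s$. If $s\in S'$, each trace ends in $M'$, where the fibre is connected by induction. If $s\notin S'$, then $s$ lies between a leaf $v_i$ and the nearest node of degree at least three. So $s$ only belongs to the paths of the two sides at $p_i$, and the two traces meet when the moving leaf passes $s$.
\end{proof}

\begin{lem}\label{lem:slack}
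Let $M$ be a tile with a slack side. Then $M$ can be turned into a molecule over $T$ by gluing some segments of the slack side to each other in pairs, without changing $(\pi,h)$.
\end{lem}
\begin{proof}
Let $p_up_v$ be the slack side, and let $S\subseteq T$ be spanned by the corners of $M$. Each edge of $S^*$ is traversed twice by $\partial M$ and at most once by the slack side, so it lies on the path of an active side. Hence $g(S^*)=S$, and after subdividing both trees we may assume that $g$ maps edges isometrically onto edges.

The active sides together traverse an edge $e$ of $S$ once if $e\subseteq[u,v]$, and twice otherwise. This leaves three possibilities.
\begin{itemize}
\item The edge $e$ lies in $[u,v]$ and has one preimage, which the slack side traverses.
\item It lies outside $[u,v]$ and has one preimage, which the slack side does not traverse.
\item It lies outside $[u,v]$ and has two preimages, both of which the slack side traverses.
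\end{itemize}
The slack side is mapped by $\pi$ to a walk from $u$ to $v$. As long as this walk is not a path, it traverses some edge forth and back in two consecutive steps. Glue the two corresponding segments to each other, starting at their common end. The result is a disc, on which $(\pi,h)$ is still continuous, and the two steps disappear from the walk. In the end the slack side has become a side mapped isometrically onto $[u,v]$, and the two segments over each edge of the third kind have been glued. Thus (M1) and (M2) hold, and every non-empty fibre meets an active side.

It remains to show that the fibres are connected. Identify in $S^*$ the two preimages of each edge of the third kind, including their ends. This gives a connected graph which maps onto $S$, bijectively on edges. It cannot have more nodes than the tree $S$, so it is $S$. In other words, any two points of $S^*$ with the same image under $g$ are linked by a chain of these identifications. Each identification of two points comes from a glued pair of points in their fibres under $\pi^*$. As these fibres are connected by Lemma~\ref{lem:universal}, we obtain (M3).
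\end{proof}

\section{Folding a disc along its level curves}
\label{sec:accordion}

Let $F=(x,y)$ be a fold map. We call $c\in\RR$ \emph{regular} if it is not the value of $x$ at a vertex of the triangulation. For such $c$, the level set $\{x=c\}$ is a disjoint union of closed curves in the interior of the paper and of arcs which meet the boundary exactly in their ends. An arc is folded into a vertical line, and this can always be done without crossings by stacking its pieces like an accordion. The next theorem says when all these accordions fit together.

\begin{thm}\label{thm:accordion}
Let $F=(x,y)$ be a fold map of a disc $P$ with $y\geq0$. Suppose that $P$ is obtained from a disc $D$ by gluing pairs of boundary edges on which $y=0$, and that in $D$
\begin{enumerate}[label=\textnormal{(D\arabic*)}]
\item every non-empty set $\{x\leq c\}$ is connected, and
\item no regular level set of $x$ contains a closed curve.
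\end{enumerate}
Then $F$ has a non-crossing layer order on $P$.
\end{thm}

\begin{proof}
We may assume that the glued edges belong to the triangulation. Then $P$ and $D$ have the same sheets. All level sets below are taken in $D$.

Let $c>\min x$ be regular. By (D2), the set $L_c=\{x=c\}$ is a disjoint union of arcs, each of which divides $D$ into two discs. The set $\{x<c\}$ is connected, being an increasing union of connected sets. So it lies on one side of any such arc $A$. We call the closed disc on the other side the \emph{cap} of $A$. Each arc of $L_c$ has points with $x<c$ next to it, so no arc lies in the cap of another one. It follows that the caps of level $c$ are pairwise disjoint. Their union is $\{x\geq c\}$, because a path which starts in $\{x>c\}$ first reaches $L_c$ from within a cap.

For regular $c$ arbitrarily close to $\min x$, the set $L_c$ meets $\partial D$. Hence $x$ attains its minimum at a point $o\in\partial D$. Walking around $\partial D$ from $o$ gives a linear order on $\partial D\setminus\{o\}$. The cap of an arc $A$ does not contain $o$, so it meets $\partial D$ in an interval of this order, whose ends $a<b$ are the ends of $A$. We now order $L_c$ linearly. The arcs are ordered like their disjoint intervals, and each arc is ordered from $a$ to $b$. On $L_c\cap\partial D$ this agrees with the order along the boundary.

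\begin{clm}\label{clm:paths}
Let $c<c'$ be regular. List $L_c$ in increasing order, followed by $L_{c'}$ in decreasing order. If two disjoint paths in $N=\{c\leq x\leq c'\}$ have their ends in this list, then the two pairs of ends do not interleave.
\end{clm}

To see this, assume first that $c>\min x$. Each cap of level $c'$ lies in a cap of level $c$. Let $A$ be an arc of $L_c$, and let $B_1<\dots<B_k$ be the arcs of $L_{c'}$ in its cap. Cutting off their caps from the cap of $A$ leaves a disc $N_A$, and $N$ is the disjoint union of these discs. The boundary of $N_A$ runs through $A$ from $a$ to $b$ and then returns along $\partial D$, passing through $B_k,\dots,B_1$, each in decreasing order. So the list agrees with the cyclic order on $\partial N_A$, and the ends of two disjoint paths in $N_A$ cannot interleave.

If the paths lie in $N_A$ and $N_{A'}$ with $A<A'$, consider the part of the list from the first point of $A'$ to the last point in $N_{A'}$. It contains both ends of the second path and no point of $N_A$, so again there is no interleaving.

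Finally, if $c<\min x<c'$, then $L_c$ is empty and $N$ is a single disc whose boundary passes through the arcs of $L_{c'}$ in order. If $c'<\min x$, then $N$ is empty. This proves Claim~\ref{clm:paths}.

We define the layer order as follows. In a given cell choose a point $z$ whose first coordinate $c$ is regular. Each sheet over the cell contains exactly one preimage of $z$. We order the sheets as these preimages are ordered in $L_c$.

\begin{clm}\label{clm:welldefined}
The order does not depend on $z$.
\end{clm}

Indeed, let $z'$ be another such point, with first coordinate $c'>c$. The segment $zz'$ lies in the cell, and it lifts to disjoint paths in any two sheets. By Claim~\ref{clm:paths}, their ends have the same order in $L_c$ as in $L_{c'}$. Two points with the same first coordinate can be compared through a third one.

\begin{clm}\label{clm:vertical}
The layer order is non-crossing at every vertical wall $w$.
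\end{clm}

The glued edges are mapped into the axis, so the pairs joined at $w$ are the same in $P$ and in $D$. Take a short horizontal segment across $w$ whose ends have regular first coordinates $c<c'$. The preimages of its ends represent the sheets next to $w$, and they appear in the list of Claim~\ref{clm:paths} as the sheets appear in the list at $w$. For each joined pair, a component of the preimage of the segment is a path in $N$ between the two representatives. These paths are disjoint, so Claim~\ref{clm:paths} applies.

\begin{clm}\label{clm:other}
The layer order is non-crossing at every other wall $w$.
\end{clm}

Take a short vertical segment across $w$ whose first coordinate $c$ is regular. Its preimage in $D$ consists of disjoint subarcs $I_1<\dots<I_n$ of $L_c$, one for each preimage of the point where it meets $w$. Every sheet next to $w$ meets exactly one $I_j$, and we call $j$ its index. Two sheets are joined at $w$ in $D$ if and only if they have the same index. Over each of the two cells, the indices do not decrease from bottom to top. Thus the sheets of index at least $j$ are consecutive in the list at $w$. They include a pair of index $j$ and avoid a pair of smaller index, so two pairs joined in $D$ do not interleave.

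It remains to consider pairs which are joined in $P$ but not in $D$. If there is such a pair, then $w$ lies on the axis, and since $y\geq0$ all sheets lie over one of the two cells. A pair joined in $D$ then consists of two consecutive sheets and interleaves with nothing.

So suppose that two of the additional pairs interleave. They correspond to two pairs of points of $L_c\cap\partial D$, each of which is glued to a single point of $P$, and these pairs interleave along $\partial D$. Connect the points of each pair by an arc through the interior of $D$, so that the two arcs cross exactly once. In $P$ they become two simple closed curves which cross exactly once. As $P$ is a disc, this contradicts the Jordan curve theorem. This proves Claim~\ref{clm:other} and the theorem.
\end{proof}

\section{Folding assemblies of molecules}
\label{sec:assembly}

Let $P$ be an assembly over $T$. To apply Theorem~\ref{thm:accordion} with $y=h$, we need a function $x$ and a set of sides to cut. We start with the tree on which $x$ will be defined.

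For each molecule $M$, the set $\pi(M)$ is the subtree of $T$ formed by the paths of its sides. Take disjoint copies of these subtrees, and for every glued pair of sides identify the two copies of its path. The result is a finite graph $R$ with edge lengths, which we call the \emph{river tree} of $P$. The maps $M\to\pi(M)$ combine to a continuous surjection $\rho\colon P\to R$. The inclusions $\pi(M)\subseteq T$ combine to a map $q\colon R\to T$, which sends edges isometrically onto edges and satisfies $\pi=q\circ\rho$. In particular, no two points of the same subtree $\pi(M)$ are identified in $R$.

\begin{lem}\label{lem:rivertree}
The fibres of $\rho$ are connected, and $R$ is a tree.
\end{lem}
\begin{proof}
A fibre of $\rho$ is a union of fibres of single molecules. Each of these is connected by (M3). Whenever two points are identified in the construction of $R$, their fibres share a point of a glued side. This proves the first assertion.

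The graph $R=\rho(P)$ is connected. Suppose that it has a cycle, and choose a point $t$ on the cycle such that $q(t)$ is neither a node nor the image of a vertex of the triangulation. Then $R\setminus\{t\}$ is connected, and by Lemma~\ref{lem:monotone} so is $P\setminus\rho^{-1}(t)$. On the other hand, $\rho^{-1}(t)$ is a component of $\pi^{-1}(q(t))$. By (M1) it is a closed curve or an arc with both ends in $\partial P$. In either case it separates the disc $P$, a contradiction.
\end{proof}

Fix a node $r$ of $R$ and let $x(p)=d_R(r,\rho(p))$. The distance from $r$ is an isometry on each edge of the tree $R$, so $F_r=(x,h)$ is a fold map by (M1).

\begin{lem}\label{lem:cut}
Some of the glued sides of $P$ can be cut open so that the result is a disc $D$ satisfying \textnormal{(D1)} and \textnormal{(D2)}.
\end{lem}
\begin{proof}
A closed ball around $r$ in $R$ is connected, and so is its intersection with any subtree that it meets. By Lemma~\ref{lem:monotone}, every non-empty set $\{x\leq c\}$ is therefore connected in $P$, and the same is true in each single molecule.

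We build $D$ by adding one molecule at a time, starting with a molecule which contains a point with $x=0$. As long as some molecules are unused, let $c$ be the minimum of $x$ on their union. The connected set $\{x\leq c\}\subseteq P$ meets both the union of the used molecules and the union of the unused ones. Both unions are closed, so it contains a point $p$ lying in both of them.

Since $P$ is glued along sides, the molecules containing $p$ are linked to each other by glued sides through $p$. Hence there is a side through $p$ along which a used molecule is glued to an unused molecule $M$. We add $M$ to $D$ and glue it along this side only. Note that $x(p)\leq c$, so $p$ is a point where $x$ attains its minimum on $M$.

In each step a disc is attached to a disc along one boundary arc. So the final result $D$ is a disc, and each side which is glued in $D$ separates it. Condition (D1) holds after every step. Indeed, if $\{x\leq c'\}$ meets the new molecule $M$, then this intersection is connected and contains $p$, which also belongs to the part built before.

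For (D2), suppose that $\gamma$ is a closed curve in a regular level set in $D$. Only finitely many points of $R$ have a given distance from $r$, so $\rho$ and $\pi$ are constant on $\gamma$. If $\gamma$ met a side, it would cross it, and since this side separates $D$ it would have to cross it twice. But $\pi$ is injective on each side. So $\gamma$ lies in the interior of one molecule, where it is a component of a fibre of $\pi$. This contradicts (M3).
\end{proof}

\begin{thm}\label{thm:assembly}
Let $P$ be an assembly with river tree $R$. For every node $r$ of $R$, the fold map $F_r$ has a non-crossing layer order, and it is a uniaxial base with shadow tree $R$.
\end{thm}
\begin{proof}
We have $h\geq0$, and $h=0$ on the sides cut in Lemma~\ref{lem:cut}. Thus Theorem~\ref{thm:accordion} gives the layer order. By (M2) and (M3), every fibre of $\rho$ contains a point with $h=0$.
\end{proof}

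The main result now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:slack} to every tile with a slack side. Each of these gluings joins two consecutive segments of the boundary of the paper, so the result $P^\circ$ is a disc. By Lemmas~\ref{lem:universal} and~\ref{lem:slack} it is an assembly over $T$. Let $R$, $\rho$ and $q$ be as above.

By Theorem~\ref{thm:assembly}, the map $F_r$ has a non-crossing layer order on $P^\circ$. Passing back to $P$ keeps all sheets and only removes some joined pairs, so the layer order remains non-crossing. Each face of the crease pattern is mapped by $(\rho,h)$ isometrically into $e\times[0,\infty)$ for an edge $e$ of $R$, so $F_r$ is an isometry on it. This proves the first assertion.

Let $v$ be a leaf of $T$. The subtree of a tile contains the edge at $v$ if and only if $p_v$ is a corner of the tile. The tiles around $p_v$ are linked by common sides ending in $p_v$, and the paths of these sides contain the edge at $v$. So $R$ has exactly one copy of this edge and of $v$, and the latter is a leaf. Every other node of $R$ already has degree at least two in the subtree of a tile. As $q(R)$ is connected and contains all leaves of $T$, the map $q$ is surjective. This proves the second assertion.

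Finally, the interiors of the copies of an edge $e$ of $T$ have disjoint open preimages under $\rho$, whose union is the river of $e$. If all rivers are connected, then $q$ is bijective on edges. The two trees then have the same number of nodes, so $q$ is an isometry.
\end{proof}

\begin{rmk}
The proof is constructive. The sides to be cut are found by the greedy procedure of Lemma~\ref{lem:cut}, and all layers are then ordered by walking along $\partial D$ and along the level curves. For Example~\ref{exa:bird}, with the root $r$ shown in Figure~\ref{fig:examples}, one possible outcome is to cut only the red side.
\end{rmk}

\begin{rmk}
Every flat folding of a simple polygon can be reached from the unfolded state by a continuous motion without stretching or crossing, if the paper may bend during the motion~\cite{DDMO04}. In particular this applies to the bases of Theorem~\ref{thm:main}.
\end{rmk}

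\section*{Conclusion and open problems}

We have shown that every design of the tree method folds flat into a uniaxial base without self-intersection. If all rivers are connected, the shadow tree is the prescribed tree $T$. Otherwise it is the river tree, and two copies of one edge of $T$ may end up in different places. This leads to the following question.

\begin{opr}
Does every design for $T$ with disconnected rivers have a flat folding in which all pieces of each river lie over the same interval of the axis?
\end{opr}

In Definition~\ref{def:design} the corners of each tile are in planar order, as the universal molecule requires. An active polygon with four or more corners may violate this condition. A river can then pass through the polygon twice, and the proof of Lemma~\ref{lem:cut} no longer applies.

\begin{opr}
Can convex active polygons whose corners are not in planar order always be filled with creases so that the whole pattern folds flat into a uniaxial base?
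\end{opr}

\end{document}
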